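\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\rd}{{\rr^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\loi}{{\mathcal L}}
\newcommand{\Wd}{{\mathbf W}_d}
\newcommand{\ah}{a^{1/2}}
\newcommand{\vip}{\vskip.2cm}

\begin{document}

\title[Particle approximation of Landau equations: a short proof]
{A short proof of the particle approximation of some Landau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of Fournier's theorem on the
well-posedness and the particle approximation of a class of nonlinear
diffusions, which covers the Landau equation for Maxwell molecules.
The assumptions and the rates are unchanged. One elementary inequality
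reduces every estimate on matrix square roots to an estimate on square roots
of real numbers. One contraction then gives existence, uniqueness, the moment
bound and the comparison with the particle system.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The equation}

Write $S_d^+$ for the cone of nonnegative symmetric $d\times d$ matrices.
Given $a:\rd\to S_d^+$ and $b:\rd\to\rd$, we are interested in the equation
\begin{equation}\label{pde}
\partial_t f_t=\frac12\sum_{i,j=1}^d\partial^2_{ij}\big[(a_{ij}*f_t)f_t\big]
-\sum_{i=1}^d\partial_i\big[(b_i*f_t)f_t\big].
\end{equation}
The choice $a(z)=|z|^2I-zz^*$, $b(z)=-(d-1)z$ gives the spatially homogeneous
Landau equation for Maxwell molecules, see Villani \cite{v}. This matrix $a$ is
degenerate and unbounded, but its second derivatives are bounded.

\subsection{Notation}

Let $\cP_p$ be the set of probability measures $\mu$ on $\rd$ such that
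$m_p(\mu)=\int|x|^p\mu(dx)$ is finite, and let $\Wd$ be the Wiener measure in
dimension $d$. We write $(x,y)$ for the scalar product and $|M|$ for the
operator norm of a matrix. For $M\in S_d^+$, $M^{1/2}$ is the square root of $M$
in $S_d^+$, and $|M^{-1}|=\infty$ if $M$ is singular. For $x\in\rd$ and
$\mu\in\cP_2$, put
$$
a(x,\mu)=\int a(x-y)\mu(dy),\qquad b(x,\mu)=\int b(x-y)\mu(dy),\qquad
\ah(x,\mu)=[a(x,\mu)]^{1/2}.
$$

Let $(X_0,B)\sim P_0\otimes\Wd$. A solution to $E_1(P_0,a,b,X_0,B)$ is a
continuous adapted process $X$ such that $\E[\sup_{[0,T]}|X_t|^2]<\infty$ for all
$T$ and
\begin{equation}\label{nl}
X_t=X_0+\int_0^t\ah(X_s,P_s)dB_s+\int_0^tb(X_s,P_s)ds,\qquad P_s=\loi(X_s).
\end{equation}
By the It\^o formula, its marginals solve (\ref{pde}) in the weak sense.
Given i.i.d. pairs $(X_0^i,B^i)_{i=1,\dots,n}$ with law $P_0\otimes\Wd$, the
associated particle system is
\begin{equation}\label{ps}
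X^{i,n}_t=X^i_0+\int_0^t\ah(X^{i,n}_s,\mu^n_s)dB^i_s
+\int_0^tb(X^{i,n}_s,\mu^n_s)ds,\qquad
\mu^n_s=\frac1n\sum_{k=1}^n\delta_{X^{k,n}_s}.
\end{equation}
The underlying filtration is any one, satisfying the usual conditions, for which
the initial values are measurable at time $0$ and the driving processes are
Brownian motions.

\subsection{Known results}

The probabilistic study of the Landau equation goes back to Funaki \cite{fu} and
Gu\'erin \cite{g}. Fontbona, Gu\'erin and M\'el\'eard \cite{fgm} obtained a
mean square error of order $n^{-2/(d+4)}$ for a particle approximation. Fournier
\cite[Theorem 3]{f} improved this by working with (\ref{nl}) and (\ref{ps}). His
result is Theorem \ref{main} below.

His proof uses the synchronous coupling of McKean and Sznitman \cite{s}, and its
main difficulty is the square root of a matrix that may be singular. Three
separate facts are used to handle it. The first one is the theorem of Freidlin
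\cite{fr} and Phillips--Sarason \cite{ps}, quoted from Stroock--Varadhan
\cite[Theorem 5.2.3]{sv}: a map into $S_d^+$ with bounded second derivatives has
a Lipschitz square root. It is applied once in the space variable, and once along
an interpolation between two measures. The other two are a H\"older bound and an
elliptic bound for $M\mapsto M^{1/2}$, see \cite[Lemma 11]{f}. Moments,
uniqueness, existence and convergence are then treated one after the other.

These matrix estimates were used again for other potentials by Fournier--Hauray
\cite{fh} and Fournier--Guillin \cite{fg}. For Maxwell molecules, Carrillo, Feng,
Guo, Jabin and Wang \cite{cfgjw} study the same system by a relative entropy
method, which requires smooth initial data and does not give pathwise bounds.
Let us also mention that Lipschitz dependence on the measure can be deduced from
the Araki--Yamagami inequality \cite{ay}, once $\ah$ is known to be Lipschitz.
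See Vaes \cite[Lemma 2]{va} for a Lipschitz bound of this type on the square root
of a covariance matrix.

\subsection{Another approach}

We keep the synchronous coupling, and simplify the rest in two ways. First, the
three matrix facts are replaced by the single inequality
\begin{equation}\label{key}
|M^{1/2}-N^{1/2}|\leq 4d\,\max_{|w|=1}\Big|\sqrt{(Mw,w)}-\sqrt{(Nw,w)}\Big|,
\qquad M,N\in S_d^+,
\end{equation}
proved in a few lines in the appendix. Since $(a(x,\mu)w,w)^{1/2}$ is an
$L^2(\mu)$-norm, the Lipschitz estimate in $(x,\mu)$ becomes the triangle
inequality in $L^2$. The two rates of convergence come from the two obvious
bounds on $|\sqrt\alpha-\sqrt\beta|$. No matrix square root is differentiated,
and neither interpolation nor optimal transport is needed.

Second, (\ref{nl}) and (\ref{ps}) are treated as fixed point problems for one
contraction. Working in $L^4$ gives the moment bound. The convergence is the
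error estimate in Banach's theorem: $n$ independent solutions to (\ref{nl}) form
an approximate fixed point for (\ref{ps}).

\vip

The ingredients have classical sources. The maximum in (\ref{key}) is the
Hausdorff distance between the images of the unit ball under $M^{1/2}$ and
$N^{1/2}$. Up to the value of the constant, (\ref{key}) is due to Goffin and
Hoffman \cite{gh}, who also noted that it expresses a Lipschitz property of the
square root. The proof we give combines polarization, as in
\cite[Theorem 5.2.3]{sv}, with the familiar device of using one eigenbasis for
each matrix. The scalar bound in Lemma \ref{lip} is known as Glaeser's inequality
\cite{gl}, and the weighted norm is that of Bielecki \cite{bi}. Our contribution
is to show that Theorem \ref{main} reduces to these elementary facts.

\subsection{Main result}

\begin{thm}[Fournier \cite{f}]\label{main}
Let $a:\rd\to S_d^+$ be $C^2$ with bounded second derivatives, let
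$b:\rd\to\rd$ be Lipschitz, and let $P_0\in\cP_2$.

(i) For every $(X_0,B)\sim P_0\otimes\Wd$, the equation $E_1(P_0,a,b,X_0,B)$ has
exactly one solution, and this solution is strong.

(ii) For all i.i.d. pairs $(X_0^i,B^i)_{i=1,\dots,n}$ with law $P_0\otimes\Wd$, the
system (\ref{ps}) has exactly one solution. Suppose in addition that
$P_0\in\cP_4$. Let $X^1$ solve $E_1(P_0,a,b,X^1_0,B^1)$ and put $P_t=\loi(X^1_t)$.
Then for all $T>0$,
\begin{equation}\label{rate}
\E\Big[\sup_{[0,T]}|X^{1,n}_t-X^1_t|^2\Big]\leq
C_T\int_0^T\min\Big(n^{-1/2},\,n^{-1}\sup_{x\in\rd}\big(1+|a(x,P_t)^{-1}|\big)\Big)dt
\leq C_T'\,n^{-1/2},
\end{equation}
where $C_T$ and $C_T'=TC_T$ depend only on $d,P_0,a,b,T$.
\end{thm}

\subsection{Plan of the paper}

Section \ref{pr} contains the proof of Theorem \ref{main}, and the appendix that
of (\ref{key}). From stochastic calculus, we only use the
Burkholder--Davis--Gundy inequality and pathwise uniqueness for It\^o equations
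with Lipschitz coefficients, see \cite[Theorems 3.3.28 and 5.2.5]{ks}.

\section{Proofs}\label{pr}

The assumptions of Theorem \ref{main} are in force, and $T>0$ is fixed. Constants
$C$ depend only on $d,a,b$. Constants $C_T$ may also depend on $T$ and $P_0$, but
never on $n$. We group the coefficients as $F=(\ah,b)$, and we set
$|(\sigma,\beta)|=|\sigma|+|\beta|$ for a matrix $\sigma$ and a vector $\beta$.

\subsection{Preliminaries}

\begin{lem}\label{lip}
Let $x,y\in\rd$, and let $U,V$ be square integrable random vectors on some
probability space, with laws $\mu,\nu$. Then
$$
|F(x,\mu)-F(y,\nu)|\leq C\big(|x-y|+\|U-V\|_{L^2}\big).
$$
\end{lem}

\begin{proof}
The bound for $b$ is immediate. Fix a unit vector $w$ and put $g(z)=(a(z)w,w)$.
By Taylor's formula, there is $K>0$, independent of $w$, such that
$$
0\leq g(z+h)\leq g(z)+(\nabla g(z),h)+K|h|^2\qquad\hbox{for all }z,h\in\rd.
$$
Taking $h=-\nabla g(z)/(2K)$ gives $|\nabla g(z)|\leq2\sqrt{Kg(z)}$. The same
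display then gives $g(z+h)\leq(\sqrt{g(z)}+\sqrt K|h|)^2$ for all $h$, so that
$\sqrt g$ is $\sqrt K$-Lipschitz. Hence
\begin{align*}
\Big|\sqrt{(a(x,\mu)w,w)}-\sqrt{(a(y,\nu)w,w)}\Big|
&=\Big|\,\|\sqrt g(x-U)\|_{L^2}-\|\sqrt g(y-V)\|_{L^2}\Big|\\
&\leq\sqrt K\big(|x-y|+\|U-V\|_{L^2}\big),
\end{align*}
and (\ref{key}) concludes the proof.
\end{proof}

We now set up the contraction. Let $p\in\{2,4\}$. For a continuous adapted process
$G=(\sigma,\beta)$, write $I^i_t(G)=\int_0^t\sigma_sdB^i_s+\int_0^t\beta_sds$. By
the Burkholder--Davis--Gundy and H\"older inequalities,
\begin{equation}\label{bdg}
\E\Big[\sup_{[0,t]}|I^i_s(G)|^p\Big]\leq C_T\int_0^t\E[|G_s|^p]ds,\qquad t\leq T.
\end{equation}
For $\lambda>0$, let $\cH_p$ be the Banach space of families $Y=(Y^1,\dots,Y^n)$
of continuous adapted $\rd$-valued processes on $[0,T]$ such that
$$
\|Y\|_p^p:=\max_{i\leq n}\,\sup_{t\leq T}\,e^{-\lambda t}\,
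\E\Big[\sup_{[0,t]}|Y^i_s|^p\Big]<\infty.
$$
For $Y\in\cH_p$, define
$$
\Phi(Y)^i_t=X^i_0+I^i_t\big(F(Y^i_\cdot,\mu^Y_\cdot)\big),
$$
where $\mu^Y$ is chosen in one of the two following ways:
$$
\hbox{(a) }\ n=1\ \hbox{ and }\ \mu^Y_s=\loi(Y^1_s);\qquad\qquad
\hbox{(b) }\ \mu^Y_s=\frac1n\sum_{k=1}^n\delta_{Y^k_s}.
$$
The integrands are adapted, and they are continuous by Lemma \ref{lip}. The
equation $Y=\Phi(Y)$ is (\ref{nl}) in case (a) and (\ref{ps}) in case (b).

\begin{lem}\label{fix}
Assume that $P_0\in\cP_p$. For some $\lambda$ independent of $n$, and in both cases
(a) and (b), $\Phi$ has a unique fixed point $Y^*$ in $\cH_p$. It is the limit of the
iterates $\Phi^k(0)$, and
\begin{equation}\label{post}
\|Y^*-Z\|_p\leq2\|\Phi(Z)-Z\|_p\qquad\hbox{for all }Z\in\cH_p.
\end{equation}
\end{lem}

\begin{proof}
Let $Y,Z\in\cH_p$. In case (a), apply Lemma \ref{lip} to $(U,V)=(Y^1_s,Z^1_s)$. In
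case (b), apply it, for each fixed $\omega$, to
$(U,V)=(Y^J_s(\omega),Z^J_s(\omega))$ with $J$ uniform on $\{1,\dots,n\}$. This gives
\begin{equation}\label{lip2}
|F(Y^i_s,\mu^Y_s)-F(Z^i_s,\mu^Z_s)|\leq C\big(|Y^i_s-Z^i_s|+\rho_s\big),
\end{equation}
with $\rho_s^2=\E[|Y^1_s-Z^1_s|^2]$ in case (a) and
$\rho_s^2=\frac1n\sum_k|Y^k_s-Z^k_s|^2$ in case (b). In both cases, Jensen's
inequality shows that
$\E[\rho_s^p]\leq\max_k\E[|Y^k_s-Z^k_s|^p]\leq e^{\lambda s}\|Y-Z\|_p^p$.
By (\ref{bdg}),
$$
\E\Big[\sup_{[0,t]}|\Phi(Y)^i_s-\Phi(Z)^i_s|^p\Big]
\leq C_T\|Y-Z\|_p^p\int_0^te^{\lambda s}ds
\leq\frac{C_T}{\lambda}e^{\lambda t}\|Y-Z\|_p^p,
$$
with $C_T$ independent of $\lambda$. Taking $\lambda=16C_T$, we get
$\|\Phi(Y)-\Phi(Z)\|_p\leq\frac12\|Y-Z\|_p$. Moreover
$\Phi(0)^i_t=X^i_0+a(0)^{1/2}B^i_t+b(0)t$, so that $\Phi(0)\in\cH_p$. Thus $\Phi$ is a
contraction of $\cH_p$, and Banach's theorem applies. Finally, (\ref{post}) follows
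from $\|Y^*-Z\|_p\leq\frac12\|Y^*-Z\|_p+\|\Phi(Z)-Z\|_p$.
\end{proof}

\subsection{Well-posedness and convergence}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1: well-posedness.} Lemma \ref{fix} with $p=2$ gives existence and
uniqueness in $\cH_2$ for (\ref{nl}) and (\ref{ps}) on each interval $[0,T]$, hence
on $[0,\infty)$. In case (a), the iterates $\Phi^k(0)$ are adapted measurable
functions of $(X_0,B)$, determined by $P_0,a,b$, and so is their limit. This proves
(i). For (\ref{ps}), uniqueness holds even without any moment condition, because
its coefficients are Lipschitz on $(\rd)^n$ by (\ref{lip2}).

Assume from now on that $P_0\in\cP_4$. Since $\cH_4\subset\cH_2$, the solution to
(\ref{nl}) is also the fixed point given by Lemma \ref{fix} with $p=4$. By
(\ref{post}) with $Z=0$, we have $\sup_{[0,T]}m_4(P_t)\leq C_T$.

\vip

{\it Step 2: an approximate fixed point.} Let $X^i$ solve $E_1(P_0,a,b,X^i_0,B^i)$.
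By Step 1, the processes $X^1,\dots,X^n$ are i.i.d., and $X=(X^1,\dots,X^n)$ lies in
$\cH_2$. With $\Phi$ and $\mu^X$ as in case (b),
$$
\Phi(X)^i-X^i=I^i(G^i),\qquad\hbox{where}\quad
G^i_s=F(X^i_s,\mu^X_s)-F(X^i_s,P_s).
$$
The fixed point of $\Phi$ is the particle system, so (\ref{post}) and (\ref{bdg}) give
\begin{equation}\label{res}
\E\Big[\sup_{[0,T]}|X^{1,n}_t-X^1_t|^2\Big]\leq4e^{\lambda T}\|\Phi(X)-X\|_2^2
\leq C_T\max_{i\leq n}\int_0^T\E[|G^i_s|^2]ds.
\end{equation}

\vip

{\it Step 3: the sampling error.} Fix $i$ and $s\leq T$. Let $h$ be an entry of $a$ or
of $b$, and put
$$
\xi_k=h(X^i_s-X^k_s)-\int h(X^i_s-y)P_s(dy),\qquad k=1,\dots,n.
$$
Since $|h(z)|\leq C(1+|z|^2)$, Step 1 shows that $\E[\xi_k^2]\leq C_T$. The $\xi_k$ are
orthogonal in $L^2$. Indeed, if $k\neq l$, we may assume that $l\neq i$. Then $\xi_k$ is
a function of $(X^j_s)_{j\neq l}$, and $\xi_l$ is centered given these variables. Hence
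$\E[(\frac1n\sum_k\xi_k)^2]\leq C_T/n$. With $M=a(X^i_s,\mu^X_s)$ and $N=a(X^i_s,P_s)$,
summing over the entries gives
\begin{equation}\label{var}
\E\big[|M-N|^2\big]+\E\big[|b(X^i_s,\mu^X_s)-b(X^i_s,P_s)|^2\big]\leq C_T/n.
\end{equation}

For $\alpha,\beta\geq0$, the number $(\sqrt\alpha-\sqrt\beta)^2$ is at most
$|\alpha-\beta|$, and at most $(\alpha-\beta)^2/\beta$ if $\beta>0$. Take $\alpha=(Mw,w)$ and
$\beta=(Nw,w)$ with $|w|=1$. Then $|\alpha-\beta|\leq|M-N|$ and $\beta\geq1/\Lambda_s$, where
$\Lambda_s=\sup_x|a(x,P_s)^{-1}|$. So (\ref{key}) gives
$$
|M^{1/2}-N^{1/2}|^2\leq16d^2\min\big(|M-N|,\,\Lambda_s|M-N|^2\big),
$$
the second term being omitted if $\Lambda_s=\infty$. By (\ref{var}) and the
Cauchy--Schwarz inequality,
$$
\E[|G^i_s|^2]\leq C_T\big[n^{-1}+\min(n^{-1/2},n^{-1}\Lambda_s)\big]
\leq2C_T\min\big(n^{-1/2},n^{-1}(1+\Lambda_s)\big).
$$
Together with (\ref{res}), this proves (\ref{rate}).
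\end{proof}

\begin{rk}
The only property of $a$ used above is that $z\mapsto(a(z)w,w)^{1/2}$ is Lipschitz,
uniformly in the unit vector $w$. Indeed, this also implies that $a$ is continuous
with at most quadratic growth. Theorem \ref{main} therefore remains true if, instead of
being $C^2$, $a=\sigma\sigma^*$ for some Lipschitz $\sigma$, since then
$(a(z)w,w)^{1/2}=|\sigma^*(z)w|$.
\end{rk}

\section{Appendix}

\begin{lem}\label{ell}
Inequality (\ref{key}) holds for all $M,N\in S_d^+$.
\end{lem}

\begin{proof}
Put $Q=M^{1/2}$ and $R=N^{1/2}$, and let $\delta$ be the maximum in (\ref{key}), so that
$\big||Qw|-|Rw|\big|\leq\delta|w|$ for all $w\in\rd$. Take unit eigenvectors $u$ of $Q$ and
$v$ of $R$, say $Qu=qu$ and $Rv=rv$, and set
$$
m=((Q-R)u,v)=(q-r)(u,v).
$$
We claim that $|m|\leq4\delta$. As $|m|\leq q+r$, we may assume that $q+r>\delta$. We have
$|Ru|\leq q+\delta$ and $|Qv|\leq r+\delta$. Hence, for $w=u\pm v$,
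$$
|Qw|+|Rw|\leq2(q+r+\delta)\leq4(q+r),
$$
and, since $|w|\leq2$,
$$
|((M-N)w,w)|=\big||Qw|^2-|Rw|^2\big|\leq8\delta(q+r).
$$
By polarization, $|((M-N)u,v)|\leq4\delta(q+r)$. But
$((M-N)u,v)=(q^2-r^2)(u,v)=(q+r)m$, and the claim follows. Finally, if $(u_i)$ and $(v_j)$
are orthonormal eigenbases of $Q$ and $R$, then
$|Q-R|^2\leq\sum_{i,j}((Q-R)u_i,v_j)^2\leq16d^2\delta^2$.
\end{proof}

\end{document}
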